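# A polynomial-time 8/5-approximation for the multi-depot TSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time $8/5$-approximation for the metric multi-depot TSP with an arbitrary number of depots. The best previous polynomial-time ratio was $1+1/\sqrt2\approx1.707$. The first stage of our algorithm alone achieves ratio $5/3$ in $O(n^3)$ time.

## 1. Introduction

An instance of the multi-depot TSP consists of a rational metric $c$ on a set $V$ of $n$ vertices and a set $D\subseteq V$ of $d\ge1$ depots. The other vertices are *clients*. A *solution* is a multigraph on $V$ in which all degrees are even and every component contains a depot. We seek a solution of minimum cost $\mathrm{OPT}$. This is the problem MDMTSP of Deppert, Kaul and Mnich [2].

The best known results are listed below. Here $\alpha<3/2$ is the best ratio for metric TSP.

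| Reference | Ratio | Running time |
|---|---|---|
| Xu, Xu, Rodrigues [11] | $2-1/d$ | polynomial |
| Xu, Rodrigues [10] | $3/2$ | $n^{O(d)}$ |
| Deppert, Kaul, Mnich [2] | $3/2+\varepsilon$ | $(1/\varepsilon)^{O(d\log d)}n^{O(1)}$, randomized |
| Zhao, Su, Xiao [13] | $\alpha+\varepsilon$ | $2^{O(d/\varepsilon)}n^{O(1)}$ |
| Zhao, Liu, Xiao [12] | $1+1/\sqrt2$ | $O(n^3)$ |

For graphic metrics, Dahlmeier, Luqué, Pabst and Vargas Koch [1] obtain $3/2$ in polynomial time.

**Theorem 1.** *The metric multi-depot TSP, with $d$ part of the input, has a deterministic polynomial-time $8/5$-approximation. It also has a deterministic $5/3$-approximation using $O(n^3)$ arithmetic operations.*

Both ratios improve on [12]. Compared with [2], we remove the exponential dependence on $d$ and the randomization, but our ratio is larger. We do not obtain $3/2+\varepsilon$ in polynomial time.

The proof has two new ingredients.

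1. We compute a forest whose cost is at most $\mathrm{OPT}$ even when each tree pays an extra charge that will finance parity correction (Section 3).
2. We correct parity twice. The dual solution of the first correction identifies sets that may be better served separately. The second correction receives a linear discount for separating them (Sections 5–7). The dual weight that hurts the first solution helps the second.

**Credit.** The reductions in Section 3 adapt the prize-collecting algorithm of Dezfuli, Friggstad, Post and Swamy [3]. Deleting edges during parity correction goes back to Mömke and Svensson [7]. Lonely cuts, and anticipating a later repair in the join costs, come from Sebő and van Zuylen [8]. Dynamic programming over a laminar join dual appears in Traub, Vygen and Zenklusen [9]. We also use edge exchanges as in [10], a charge to the largest label of each tour as in [12], and a splitting into thirds as in Hoogeveen [5].

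## 2. Preliminaries

We write $\delta(S)$ for the edges with exactly one end in $S$, $H[S]$ for the part of $H$ inside $S$, and $\operatorname{odd}(H)$ for the set of odd-degree vertices of $H$. A $T$-join is an edge set $J$ with $\operatorname{odd}(J)=T$. A family of sets is *laminar* if any two members are disjoint or nested.

We use the following standard facts [4]; see [6] for polynomial-time uncrossing. Let $T$ be a vertex set of even size in a connected multigraph with $O(n^2)$ edges.

* A minimum-weight $T$-join can be found in $O(n^3)$ operations, for weights of any sign.
* For weights $w\ge0$, its weight equals the maximum of $\sum_S y_S$. Here $y\ge0$ is indexed by the sets $S$ with $|S\cap T|$ odd, and $\sum_{S:\,e\in\delta(S)}y_S\le w(e)$ for every edge $e$. An optimal $y$ with laminar support can be found in polynomial time.

Fix an optimal solution $P$. By shortcutting, $P$ consists of vertex-disjoint *tours*, each containing exactly one depot. A tour is a cycle, a doubled edge, or an isolated depot.

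### Levels and clusters

Run Prim's algorithm starting from $D$, with $D$ contracted. Its output has cost $\mu$, the minimum cost of connecting every vertex to some depot. List the depots first and then the clients in order of insertion.

The *level* $r(v)$ of a depot is $0$. The level of a client $v$ is the largest cost of a Prim edge inserted up to and including that of $v$. Levels are nondecreasing along the list. For a subgraph $X$, let $R(X)$ be the largest level in $X$.

Cut the list of clients into intervals, starting a new interval at each $v$ whose Prim edge costs exactly $r(v)$. These intervals, and the single depots, are the *clusters*. All vertices of a cluster $K$ have the same level $r(K)$. We have

$$c(uv)\ge\max\{r(u),r(v)\}\quad\text{for $u,v$ in different clusters.}\tag{1}$$

This is trivial for two depots. Otherwise, $uv$ was available to Prim's algorithm when the later of the two clusters was started.

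By (1), the Prim edges of the non-initial vertices of $K$ lie inside $K$. They form a spanning tree $M_K$ of $K$ whose edges cost at most $r(K)$. It is a minimum spanning tree, since otherwise Prim's output could be improved. Moreover,

$$\mu=\sum_K\bigl(c(M_K)+r(K)\bigr).\tag{2}$$

The *price* of an even-degree multigraph $H$ on a set $Z\subseteq V$ is

$$\pi(H)=c(H)+2\sum_{Q\text{ component of }H}\ \min_{v\in Q}r(v).$$

**Lemma 2.** *An even-degree multigraph $H$ on $V$ can be extended to a solution of cost at most $\pi(H)$.*

*Proof.* For each component without a depot, take its first vertex $v$ in the list and add two copies of the Prim edge of $v$. This costs at most $2r(v)$, and $v$ has the minimum level in its component. The edge leads to a component with an earlier first vertex, so every component becomes connected to a depot. ∎

### Cancelling arcs

A *rooted forest* $F$ on $Z\subseteq V$ is a spanning forest of $Z$ with one root in each tree. Its edges are arcs directed toward the roots. Any vertex may be a root.

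An arc $e$ with tail $v$ is *short* if $c(e)\le r(v)$, and *long* otherwise. Put

$$z(e)=\min\{c(e),\,2r(v)-c(e)\}.$$

Thus $z(e)\le r(v)$, and $z(e)$ may be negative.

Take the complete graph on $Z$, whose *ordinary* edges have weight $w=c$. For each arc $e\in F$, add a parallel *cancel edge* $\bar e$ of weight $w(\bar e)=z(e)$. A *join of $F$* is an $\operatorname{odd}(F)$-join in this multigraph.

For convenience we allow a join to repeat ordinary edges. This never helps, because ordinary edges have nonnegative coefficients in every objective below. Define

$$\operatorname{cost}(F,J)=c(F)+2\sum_{v\text{ root of }F}r(v)+w(J).$$

**Lemma 3.** *A join $J$ of $F$ yields an even-degree multigraph on $Z$ of price at most $\operatorname{cost}(F,J)$.*

*Proof.* Take $F$ and the ordinary edges of $J$. For each $\bar e\in J$, double $e$ if it is short and delete it if it is long. All degrees are now even.

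Following arcs shows that every component contains a root or the tail of a deleted arc. A root $v$ has paid $2r(v)$. A deleted arc $e$ with tail $v$ has paid $c(e)+z(e)=2r(v)$. ∎

## 3. A forest that pays for its highest levels

**Proposition 4.** *In $O(n^3)$ operations one can find a rooted forest $F$ on $V$, all of whose roots are depots, such that*

$$c(F)+\Lambda\le\mathrm{OPT}\qquad\text{and}\qquad c(F)+z(F)\le2\mu,\tag{3}$$

*where $\Lambda=\sum_{T\text{ tree of }F}R(T)$.*

A tree of $F$ may contain depots other than its root. We prove the proposition through an auxiliary problem that is closed under three reductions.

### The auxiliary problem

An auxiliary instance has a linearly ordered node set $N$ and the following nonnegative data:

* a cost $a(uv)$ and a surcharge $s(uv)$ for each pair of distinct nodes;
* a label $\ell(v)$, a penalty $p(v)$ and a surcharge $s(v)$ for each node.

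Penalties and surcharges may be infinite. We require

$$a(uv)\ge\max\{\ell(u),\ell(v)\},\qquad \ell(v)\le p(v)\le\ell(v)+s(v).\tag{4}$$

Write $m(uv)=a(uv)+s(uv)$.

A *forest solution* is a spanning forest of $N$. It pays $a$ for its edges. In addition, each tree, with last node $v$ in the order, makes one of two *root payments*:

* it pays $p(v)$; or
* it marks one of its nodes or edges $x$ and pays $\ell(v)+s(x)$.

A *walk solution* is a family of closed walks, each with at least two edges and no loops. Each walk has one mark, placed on an occurrence of a node or an edge. Let $n_v$ be the total number of visits to $v$. The cost of the walk solution is

$$\sum_{\text{walks }W}\bigl(a(W)+s(\text{mark of }W)\bigr)+\sum_{v:\,n_v=0}p(v)-\sum_{v:\,n_v\ge1}(n_v-1)\ell(v).$$

We call the subtracted terms *credits*.

**Lemma 5.** *In $O(|N|^3)$ operations one can find a forest solution that costs no more than any walk solution.*

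*Proof.* If there is only one node $v$, the only walk solution is empty and costs $p(v)$, which the trivial forest attains. Otherwise, apply one of the following reductions and recurse. Primes denote the new data, and data not mentioned are unchanged. Each reduction preserves nonnegativity and (4), directly from its definition.

**Shift.** Suppose that the minimum $\Delta$ of all values of $a$ and $p$ is positive. Put

$$a'=a-\Delta,\qquad p'=p-\Delta,\qquad \ell'=\max\{\ell-\Delta,0\}.$$

Every walk solution becomes cheaper by at least $\Delta|N|$. Indeed, an unvisited node saves $\Delta$. A visited node $v$ saves $n_v\Delta$ on its outgoing edges and loses at most $(n_v-1)\Delta$ in credit.

Conversely, a forest solution has $|N|$ edges and trees in total. Undoing the shift therefore increases its cost by at most $\Delta|N|$.

**Contract.** Suppose that $a(uv)=0$, where $u$ precedes $v$. Then $\ell(u)=\ell(v)=0$. Merge $u$ into $v$, keeping the position of $v$ in the order. Put

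$$\begin{aligned}
a'(vx)&=\min\{a(ux),a(vx)\}, & m'(vx)&=\min\{m(ux),m(vx)\},\\
s'(v)&=\min\{s(u),s(v),s(uv)\}, & p'(v)&=\min\{p(v),s'(v)\}.
\end{aligned}$$

Here and below, the new surcharge of a pair is $m'-a'$.

Given a walk solution, identify $u$ and $v$ and remove the resulting loops. A mark on $u$, $v$ or $uv$ moves to the merged node. Discard walks that collapse to a single node; each of these cost at least $s'(v)\ge p'(v)$. If the merged node is now unvisited, then either $v$ was already paying $p(v)\ge p'(v)$ or a walk was discarded. Hence the cost does not increase.

Given a new forest solution, split the merged node and insert $uv$ at cost zero. Realize each edge, mark and penalty by the choice attaining the corresponding minimum, using $m'$ for a marked edge. A penalty $p'(v)=s'(v)$ is realized by a mark, since $\ell(v)=0$. The last node of each tree is unchanged, and the cost does not increase.

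**Delete.** Suppose that $p(u)=0$. Then $\ell(u)=0$. Delete $u$ and put

$$\begin{aligned}
a'(vx)&=\min\{a(vx),\ a(vu)+a(ux)\},\\
m'(vx)&=\min\bigl\{m(vx),\ a(vu)+a(ux)+\min\{s(vu),s(u),s(ux)\}\bigr\},\\
s'(v)&=\min\bigl\{s(v),\ a(vu)+\min\{s(vu),s(u)\}\bigr\},\\
p'(v)&=\min\{p(v),\ \ell(v)+s'(v)\}.
\end{aligned}$$

Given a walk solution, remove the visits to $u$ one at a time. There are three cases, and none increases the cost.

* A passage $v,u,x$ with $v\ne x$ becomes the edge $vx$. This edge inherits a mark on $u$ or on either edge of the passage.
* A passage $v,u,v$ in a walk with more than two edges becomes a single visit to $v$, which inherits any mark on the passage. This frees two copies of $a(vu)$. One pays for the lost credit $\ell(v)$. The other, together with the old surcharge, pays for $s'(v)$ if needed.
* A two-edge walk on $u$ and $v$ is discarded. Its cost was at least $\ell(v)+s'(v)$. This pays for $p'(v)$ if $v$ becomes unvisited, and for the lost credit otherwise.

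Given a new forest solution, again realize each edge, mark and penalty by the choice attaining its minimum. An edge may become a path through $u$, and a marked node may acquire an edge to $u$. Each tree becomes a connected multigraph with a root payment, at no greater cost.

The multigraphs that contain $u$ merge into one. Keep only the root payment of the tree whose last node was latest in the order. Then take a spanning tree that contains the marked edge, if there is one. If $u$ is the last node of this tree, replace the payment by $p(u)=0$. If no multigraph contains $u$, make $u$ a singleton tree at cost $0$. Everything discarded has nonnegative cost, so the cost does not increase.

Some reduction always applies, and every shift is followed by a contraction or a deletion. There are thus $O(|N|)$ reductions, each taking $O(|N|^2)$ operations. The lemma follows by induction. ∎

*Proof of Proposition 4.* Let $N$ be the set of clusters in list order. Let $a(KK')$ be the least cost of an edge between $K$ and $K'$, and let $\ell(K)=r(K)$. Put $s=p=0$ on depots, and let all other surcharges and penalties be infinite. Then (4) follows from (1).

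Contract the clusters in each nontrivial tour of $P$, remove loops, and mark the depot. This gives a walk solution.

If a client cluster $K$ is visited $n_K$ times, then $P[K]$ consists of $n_K$ paths. These can be connected by $n_K-1$ edges of $M_K$, so

$$c(M_K)\le c(P[K])+(n_K-1)r(K).$$

The walk solution therefore costs at most $\mathrm{OPT}-\sum_Kc(M_K)$.

Lemma 5 gives a forest solution of at most this cost. As this cost is finite, every tree contains a depot, and its root payment equals its largest level. Replace each edge by a cheapest edge between the two clusters, expand each cluster $K$ to $M_K$, and root each tree at a depot. The resulting forest $F$ satisfies $c(F)+\Lambda\le\mathrm{OPT}$.

An arc $e$ with tail $v$ has $c(e)+z(e)=2\min\{c(e),r(v)\}$. Each cluster is connected in $F$, so at most one arc leaves it. Now (2) gives $c(F)+z(F)\le2\mu$. ∎

From now on, $F$ denotes this forest.

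## 4. Comparing the forest with the optimal tours

The objects defined in this section are used only in the analysis.

**Lemma 6.** *There is a set $A\subseteq F$ such that every tour contains an even number of vertices of $\operatorname{odd}(F\setminus A)$, and*

$$z(A)\le\Lambda+\sum_{C\text{ tour}}R(C).$$

*Proof.* Contract the vertex set of each tour. In the resulting image of $F$, let $A_0$ be a maximal forest of minimum $z$-weight. It has a subset $A$ with the same odd-degree vertices as the image of $F$. This gives the parity statement. Also,

$$z(A)\le\int_0^\infty|\{e\in A_0:z(e)>\theta\}|\,d\theta.$$

Fix $\theta\ge0$. Call the components of $P\cup\{e\in F:z(e)\le\theta\}$ *groups*. By Kruskal's rule, the arcs of $A_0$ with $z(e)>\theta$ form a forest on the groups. Their number is therefore at most the number of groups they touch.

Consider a group touched by such an arc, and let $T$ be the tree of $F$ containing that arc. Then $R(T)>\theta$. There are two cases.

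* The group has a vertex of level above $\theta$. Then it contains a tour $C$ with $R(C)>\theta$.
* All its vertices have level at most $\theta$. Then every arc with its tail in the group has $z\le\theta$ and stays in the group. So the group contains the root of $T$.

The integrand is thus at most $|\{C:R(C)>\theta\}|+|\{T:R(T)>\theta\}|$. Integrating proves the lemma. ∎

For any even set of vertices on a tour, the edges of the tour split into two joins for that set. Do this for $\operatorname{odd}(F\setminus A)$ on every tour, choose one of the two joins uniformly at random, and add the cancel edges of $A$. We call the result the *random join*. It is a join of $F$ that uses each edge of $P$ with probability $1/2$.

### Exchanges for bridges

Let $B$ be the set of bridges of the multigraph $P\uplus F$. All of them belong to $F$. A side of a bridge is a union of tours, so $F\setminus A$ crosses it an even number of times. Hence $B\subseteq A$.

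Delete from $F$ all arcs of $B$ and all long arcs of $A$. For $e\in B$ with tail $v_e$, let $Q_e$ be the remaining component containing $v_e$. Its root is $v_e$, so the sets $Q_e$ are pairwise disjoint.

Let $P^-$ be obtained by deleting a most expensive edge from each nontrivial tour, and direct $P^-$ toward the depots. Walk from $v_e$ along $P^-$.

* If the walk leaves $Q_e$, let $f_e=(u_e,u'_e)$ be the first arc on which it does so. Put $\tau(e)=\max\{0,c(f_e)-c(e)\}$.
* Otherwise, let $u_e\in Q_e$ be the depot at which it ends. Put $\tau(e)=0$.

**Lemma 7.** $\displaystyle\sum_CR(C)+\tau(B)\le\mathrm{OPT}-\mu$.

*Proof.* A nontrivial tour $C$ leaves the cluster of its highest vertex. By (1), it has an edge of cost at least $R(C)$. Thus $c(P^-)\le\mathrm{OPT}-\sum_CR(C)$.

Let $B'=\{e\in B:\tau(e)>0\}$. Delete the arcs $f_e$, $e\in B'$, from $P^-$. They are distinct because their tails lie in disjoint sets $Q_e$.

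Each resulting component without a depot has root $u_e$ for some $e\in B'$. It also contains $v_e$, because the walk from $v_e$ to $u_e$ stays in $Q_e$ and so uses no deleted arc.

Now add $B'$. Each component without a depot has its own outgoing arc. Following these arcs never returns to a component, since that would put a bridge on a cycle of $P\uplus F$. So every vertex is connected to a depot, and $\mu\le c(P^-)-\tau(B)$. ∎

## 5. The first solution

Compute a minimum-weight join $J$ of $F$ and put $M_1=\operatorname{cost}(F,J)$. Lemmas 2 and 3 give a solution of cost at most $M_1$.

Cancelling all arcs shows that $M_1\le c(F)+z(F)\le2\mu$. The random join, together with (3) and Lemmas 6 and 7, gives

$$M_1\le c(F)+z(A)+\tfrac12\mathrm{OPT}\le\tfrac32\mathrm{OPT}+\sum_CR(C)\le\tfrac52\mathrm{OPT}-\mu.$$

Adding the first bound to twice the second gives $3M_1\le5\,\mathrm{OPT}$. This proves the second statement of Theorem 1.

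For the ratio $8/5$ we use the dual. Let $F^-=\{e\in F:z(e)<0\}$ and $F^+=F\setminus F^-$. Taking the symmetric difference with the cancel edges of $F^-$ turns joins of $F$ into $\operatorname{odd}(F^+)$-joins, and replaces the weights $w$ by $|w|$ up to the additive constant $z(F^-)$.

Compute an optimal dual solution $y$ with laminar support for this nonnegative problem. Then

$$M_1=c(F)+z(F^-)+\sum_Sy_S,\tag{5}$$

and $|F^+\cap\delta(S)|$ is odd for every $S$ in the support.

Let $\mathcal L$ be the family of *lonely* sets: the sets $S$ in the support with $|F\cap\delta(S)|=1$. Write $e_S$ for this single arc. It belongs to $F^+$, so dual feasibility gives

$$\sum_{S\in\mathcal L:\,e_S=e}y_S\le z(e)\qquad(e\in F^+).\tag{6}$$

For the analysis, put $k_S=|P\cap\delta(S)|/2$, which is an integer. Define

$$\mathcal Z=\{S\in\mathcal L:k_S=0\},\qquad Y=\sum_{S\in\mathcal Z}y_S,\qquad W=\sum_{S\in\mathcal L\setminus\mathcal Z}(k_S-1)y_S\ge0.$$

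Every $S\in\mathcal Z$ is a union of tours, and its arc $e_S$ belongs to $B$.

**Lemma 8.** $3M_1\le2c(F)+2\mu+\mathrm{OPT}+2Y-2W$.

*Proof.* Let $x$ put $1/3$ on each edge of $P$, counted with multiplicity. Let it also put $1/3$ on each cancel edge of $F^+$ and $2/3$ on each cancel edge of $F^-$.

A support set $S\notin\mathcal L$ is crossed by at least three arcs of $F^+$, or by an arc of $F^+$ and an arc of $F^-$. In either case $x(\delta(S))\ge1$. For $S\in\mathcal L$ we have $x(\delta(S))=1+\frac23(k_S-1)$. By dual feasibility,

$$\sum_Sy_S+\tfrac23(W-Y)\le\sum_Sy_S\,x(\delta(S))\le\tfrac13\mathrm{OPT}+\tfrac13z(F^+)-\tfrac23z(F^-).$$

With (5), this gives $3M_1\le3c(F)+z(F)+\mathrm{OPT}+2Y-2W$. Now apply (3). ∎

## 6. The second solution

We now construct a solution whose cost bound contains $-Y$. The algorithm knows $\mathcal L$ and $y$, but not $\mathcal Z$.

A set $S\in\mathcal L$ is a *tail set* if it contains the tail of $e_S$. It then contains all descendants of that tail in $F$. Otherwise $S$ is a *head set*, and it contains the root of the tree of $e_S$. Put

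$$t(S)=\begin{cases}c(e_S)+z(e_S)&\text{if $S$ is a tail set,}\\0&\text{if $S$ is a head set.}\end{cases}$$

For each $S\in\mathcal L$, in order of increasing size, we will compute an even-degree multigraph $H_S$ on $S$ and a *discount* $\sigma_S\in[0,y_S]$.

### The discounted objective

Let $F'$ be a rooted forest on $Z\subseteq V$. A set $S\in\mathcal L$ with $S\subseteq Z$ is *intact* if $F'$ and $F$ have exactly the same directed arcs with at least one end in $S$. Every member of $\mathcal L$ contained in an intact set is intact.

For a join $J$ of $F'$, define

$$\varphi_S(J)=\frac{|J\cap\delta(S)|-1}{2}-\mathbf 1[\bar e_S\in J],$$

$$\operatorname{val}(F',J)=\operatorname{cost}(F',J)+\sum_{S\text{ intact}}\sigma_S\varphi_S(J).$$

This objective is affine in $J$, so one join computation minimizes it.

We say that $J$ *closes* $S$ if $J\cap\delta(S)=\{\bar e_S\}$. For intact $S$, the number $|J\cap\delta(S)|$ is odd. Therefore

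$$\varphi_S(J)=-1\ \text{ if $J$ closes $S$},\qquad\varphi_S(J)\ge0\ \text{ otherwise.}\tag{7}$$

Define the *inner value* of $S$ by

$$\operatorname{in}(S)=\min_{I\text{ join of }F[S]}\Bigl[c(F[S])+t(S)+w(I)+\sum_{U\in\mathcal L,\ U\subsetneq S}\sigma_U\varphi_U(I+\bar e_S)\Bigr].\tag{8}$$

This also takes one join computation.

**Locality.** Suppose that $J$ closes an intact set $S$. The edges $I$ of $J$ inside $S$ then form a join of $F[S]$. We say that the following terms of $\operatorname{val}(F',J)$ *belong to* $S$:

* the costs of the arcs inside $S$, and the weight of $I$;
* the terms $\sigma_U\varphi_U(J)$ with $U\subseteq S$;
* for a tail set, the cost of $e_S$ and the weight of $\bar e_S$.

Their sum is the bracket in (8) minus $\sigma_S$. By laminarity, no other term changes when $I$ is replaced by another join of $F[S]$. Disjoint sets have no terms in common.

### The algorithm

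A *variant* of $F[Z]$ is a rooted forest on $Z$ obtained in two optional steps:

1. Delete one arc.
2. Choose a vertex $u$ and reverse the path from $u$ to its root. Then either leave $u$ as a root or add an arc from $u$ to another tree.

There are $O(n^3)$ variants. Let $\operatorname{best}(Z)$ be the minimum of $\operatorname{val}(F',J)$ over all variants $F'$ of $F[Z]$ and all their joins $J$. Lemma 9 below turns a minimizer into an even-degree multigraph $\widehat H_Z$ on $Z$ of price at most $\operatorname{best}(Z)$.

Process each $S\in\mathcal L$, in order of increasing size, as follows.

1. Let $H_S$ be a multigraph of least price among $\widehat H_S$ and all $H_U\cup\widehat H_{S\setminus U}$ with $U\in\mathcal L$, $U\subsetneq S$.
2. Set $\sigma_S=\min\bigl\{y_S,\ \max\{0,\operatorname{in}(S)-\pi(H_S)\}\bigr\}$.

These steps use only discounts and multigraphs of proper subsets of $S$. Indeed, $S$ is never intact for a forest on a subset of $S$. The definition of $\sigma_S$ gives

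$$\sigma_S>0\ \Longrightarrow\ \pi(H_S)\le\operatorname{in}(S)-\sigma_S,\tag{9}$$

$$\operatorname{in}(S)-\sigma_S\le\max\{\operatorname{in}(S)-y_S,\ \pi(H_S)\}.\tag{10}$$

Finally, put $M_2=\operatorname{best}(V)$ and apply Lemma 2 to $\widehat H_V$. This is the second solution, and it costs at most $M_2$.

**Lemma 9.** *Let $F'$ be a rooted forest on $Z$ whose intact sets have all been processed. From any join $J$ of $F'$ one can construct, in polynomial time, an even-degree multigraph on $Z$ of price at most $\operatorname{val}(F',J)$.*

*Proof.* Let $S_1,\dots,S_q$ be the maximal sets among the intact sets that have positive discount and are closed by $J$. They are disjoint. By locality and (9), the terms belonging to $S_i$ sum to at least $\pi(H_{S_i})$. By (7), all remaining terms $\sigma_U\varphi_U(J)$ are nonnegative.

Replace the edges of $F'$ and $J$ inside each $S_i$ by $H_{S_i}$. If $S_i$ is a tail set, also remove $e_{S_i}$ and its cancel edge. Treat the remaining cancel edges as in Lemma 3. All degrees are even.

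Start at a vertex outside the sets $S_i$ and follow arcs of $F'$. We reach a root, the tail of a deleted long arc, or some $S_i$. Hence every component contains a vertex $v$ for which $2r(v)$ has been paid, or a whole component of some $H_{S_i}$. This accounts for its contribution to the price. ∎

Since $|\mathcal L|\le2n$, the algorithm performs $O(n^5)$ join computations. Each $\varphi_S$ is integer-valued on the joins considered. So each discount is an integer combination of input costs and entries of $y$, and it lies in $[0,y_S]$. All numbers therefore have polynomial encoding length.

## 7. Analysis of the second solution

For a union $Z$ of tours, define the benchmark

$$\beta(Z)=c(F[Z])+z(A\cap F[Z])+\tfrac12c(P[Z])+\tfrac12\sum_{U\in\mathcal L\setminus\mathcal Z,\ U\subseteq Z}(k_U-1)y_U.$$

Define the *gain* of $S\in\mathcal Z$ by

$$g(S)=\beta(S)+t(S)-\bigl(\operatorname{in}(S)-\sigma_S\bigr).$$

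Let $G(Z)$ be the sum of $g(U)$ over the maximal members of

$$\{U\in\mathcal Z:\ U\subseteq Z,\ e_U\in F[Z]\}.$$

The *children* of $S\in\mathcal Z$ are its maximal proper subsets in $\mathcal Z$. An arc *leaves* $Z$ if its tail is in $Z$ and its head is not.

**Lemma 10.** *Let $Z$ be a union of tours with $F\cap\delta(Z)\subseteq B$.*

*(a) If no arc of $F$ leaves $Z$, then $\operatorname{best}(Z)\le\beta(Z)-G(Z)$.*

*(b) If exactly one arc $e$ of $F$ leaves $Z$, then $\operatorname{best}(Z)\le\beta(Z)+c(e)+\tau(e)-G(Z)$.*

*(c) For every $S\in\mathcal Z$, we have $\operatorname{in}(S)\le\beta(S)+t(S)-\sum_{U\text{ child of }S}g(U)$.*

*Proof.* (a) Take $F'=F[Z]$, all of whose roots are depots. Since $B\subseteq A$, every tour in $Z$ has an even number of vertices of $\operatorname{odd}(F'\setminus A)$. We can therefore form the random join $J$ of $F'$ from the cancel edges of $A\cap F'$ and random halves of the tours in $Z$.

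Let $U_1,\dots,U_q$ be the sets defining $G(Z)$. They are intact, $J$ closes them, and every intact member of $\mathcal Z$ lies in one of them. Inside each $U_i$, replace $J$ by a minimizer of (8). By locality, the terms belonging to $U_i$ now sum to

$$\operatorname{in}(U_i)-\sigma_{U_i}=\beta(U_i)+t(U_i)-g(U_i).$$

Consider an intact set $U$ contained in no $U_i$. It is not in $\mathcal Z$. In expectation, $J$ crosses it in $k_U$ tour edges, and the only cancel edge that can cross it is $\bar e_U$. Hence

$$\mathbb E[\sigma_U\varphi_U(J)]\le\tfrac12\sigma_U(k_U-1)\le\tfrac12y_U(k_U-1).$$

The remaining arcs, cancel edges and tour edges contribute, in expectation, their terms in $\beta(Z)$. So the terms belonging to no $U_i$ have expected sum at most $\beta(Z)-\sum_i(\beta(U_i)+t(U_i))$. This proves (a).

(b) Now $v_e$ is a root of $F[Z]$, and all other roots are depots. We construct a variant $F'$ from the exchange of Section 4.

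The vertices $v_e$ and $u_e$, and $u'_e$ if it exists, lie on one tour. Any path in $F$ between two of them therefore contains no bridge of $P\uplus F$. In particular, such a path stays in $Z$.

Suppose that $f_e$ exists and $u'_e$ lies in the tree of $F[Z]$ rooted at $v_e$. Since $u'_e\notin Q_e$, its path to $v_e$ contains a long arc of $A$. Delete one such arc $e'$. Its tail becomes a root and pays exactly $c(e')+z(e')$.

In every case, reverse the path from $u_e$ to $v_e$. This path lies in $Q_e$, so all arcs of $A$ on it are short. Reversing a short arc cannot increase its $z$-value, which was equal to its cost.

If $f_e$ exists, add it as a new arc, not counted in $A$. Its ends lie in different trees. If $f_e$ does not exist, then $u_e$ is a depot and is a root at no cost.

The arcs of $F'$, its roots, and the cancel edges of its arcs from $A$ now cost at most

$$c(F[Z])+z(A\cap F[Z])+c(e)+\tau(e).$$

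Every tour in $Z$ still has an even number of vertices of $\operatorname{odd}(F'\setminus A)$, because $f_e$ has both ends on one tour.

None of the sets $U_i$ defining $G(Z)$ contains $v_e$, since otherwise $e_{U_i}=e\notin F[Z]$. Every modified arc lies in the same bridgeless component of $P\uplus F$ as $v_e$, whereas the boundary of $U_i$ is a single bridge. So the modified arcs avoid every $U_i$, and these sets remain intact. The calculation in (a) now proves (b).

(c) In (8), use the random join of $F[S]$, and replace it inside each child by a minimizer for that child. Together with $\bar e_S$, this join closes every child, including a child whose arc is $e_S$. If such a child is a tail set, the term $t(S)$ belongs to it. The calculation in (a) applies, with $\beta(S)+t(S)$ in place of $\beta(Z)$. ∎

**Lemma 11.** $G(V)\ge Y-\tau(B)-\Lambda$.

*Proof.* We define a number $\gamma_S\le y_S$ for each $S\in\mathcal Z$ and show that the gains cover these numbers.

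*Tail sets.* The tail sets in $\mathcal Z$ with a given arc $e$ all contain its tail, so they form a chain. Put $\gamma_S=y_S-\tau(e)$ for the smallest one, and $\gamma_S=y_S$ for the others.

*Head sets.* The head sets in $\mathcal Z$ whose arcs lie in a given tree $T$ all contain its root. So they form a chain $S_1\subsetneq\dots\subsetneq S_m$. Write $e_i=e_{S_i}$, and let $E_i$ consist of those arcs among $e_1,\dots,e_{i-1}$ that have both ends in $S_i$. Then

$$\emptyset=E_1\subseteq\dots\subseteq E_m,\qquad\{e_1,\dots,e_i\}=E_i\cup\{e_i\}.$$

Put

$$\gamma_{S_1}=y_{S_1}-R(T),\qquad\gamma_{S_i}=y_{S_i}-\tau(E_i\setminus E_{i-1})\quad(i>1).$$

We observe that

$$\text{no arc of $E_m$ is the arc of a tail set in $\mathcal L$.}\tag{11}$$

Suppose that $U$ is a tail set with arc $e=e_j\in E_m$. The path from the tail of $e_m$ to the root enters $S_j$ through $e$. So $U$ contains the tail of $e_m$, which lies outside $S_m$. But $U$ also contains exactly one of the two ends of $e$, and both ends lie in $S_m$. This contradicts laminarity.

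By (11), each $\tau(e)$ is subtracted at most once. So is each $R(T)$. Therefore

$$\sum_{S\in\mathcal Z}\gamma_S\ge Y-\tau(B)-\Lambda.$$

Write $\Gamma(S)=\sum_{U\in\mathcal Z,\,U\subseteq S}\gamma_U$. It remains to prove that $g(S)\ge\Gamma(S)$ for every $S\in\mathcal Z$. We use induction on $|S|$.

By Lemma 10(c), the induction hypothesis and $\gamma_S\le y_S$,

$$\operatorname{in}(S)-y_S\le\beta(S)+t(S)-\Gamma(S).$$

By (10), it suffices to prove

$$\pi(H_S)\le\beta(S)+t(S)-\Gamma(S).\tag{12}$$

**Case 1: $S$ is a tail set with arc $e$.** Lemma 10(b) gives

$$\pi(H_S)\le\beta(S)+t(S)-\bigl(z(e)-\tau(e)\bigr)-G(S).$$

By induction, $G(S)$ is at least the sum of $\gamma_U$ over the members $U\subseteq S$ of $\mathcal Z$ with $e_U\ne e$. The members with $e_U=e$ form an initial part of the chain of tail sets of $e$. By (6), their $\gamma$-values sum to at most $z(e)-\tau(e)$. This proves (12).

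**Case 2: $S=S_i$ is in the chain of head sets of a tree $T$.** Put $S_0=\emptyset$ and $Z_j=S_j\setminus S_{j-1}$ for $1\le j\le i$.

Each $Z_j$ is a union of tours whose boundary arcs lie in $B$. If $j>1$ and $e_{j-1}\ne e_j$, then $e_{j-1}$ is the only arc leaving $Z_j$. Otherwise no arc leaves $Z_j$. These leaving arcs are exactly the arcs of $E_i$, each occurring once.

The arcs of $E_i$ are also exactly the arcs of $F[S_i]$ that join different sets $Z_j$. Since $E_i\subseteq A$,

$$\beta(S_i)\ge\sum_{j\le i}\beta(Z_j)+c(E_i)+z(E_i).$$

The choice of $H_{S_j}$ gives $\pi(H_{S_i})\le\sum_{j\le i}\operatorname{best}(Z_j)$. By Lemma 10(a) and (b),

$$\pi(H_{S_i})\le\beta(S_i)-\bigl(z(E_i)-\tau(E_i)\bigr)-\sum_{j\le i}G(Z_j).\tag{13}$$

By (6) and $z(e_i)\le R(T)$,

$$\sum_{j\le i}\gamma_{S_j}\le z(E_i)+z(e_i)-R(T)-\tau(E_i)\le z(E_i)-\tau(E_i).\tag{14}$$

Now let $U\subseteq S_i$ be a member of $\mathcal Z$ outside the chain, and let $j$ be least with $U\subseteq S_j$. The set $U$ misses the tail of $e_j$. If it contained the root of $T$, it would be a head set with its arc in $T$, and so would be in the chain. Thus $U$ misses the root, and laminarity gives $U\subseteq Z_j$.

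We claim that $e_U\in F[Z_j]$. Otherwise $e_U$ crosses the boundary of $Z_j$, and there are two possibilities.

* $e_U=e_j$. Then $U$ contains the head of $e_j$ and hence the root of $T$, which we have excluded.
* $e_U=e_{j-1}\ne e_j$. Then $U$ is a tail set of an arc in $E_m$, contrary to (11).

By the claim and induction, $\sum_{j\le i}G(Z_j)$ is at least the sum of $\gamma_U$ over all such sets $U$. Together with (13), (14) and $t(S_i)=0$, this proves (12). ∎

### Proof of Theorem 1

The $5/3$ bound was proved in Section 5. For the ratio $8/5$, return the cheaper of the two solutions. Both are computed deterministically in polynomial time.

By Lemma 10(a) with $Z=V$, and by Lemma 11,

$$M_2\le c(F)+z(A)+\tfrac12\mathrm{OPT}+\tfrac12W-Y+\tau(B)+\Lambda.$$

Lemmas 6 and 7 give $z(A)+\tau(B)\le\Lambda+\mathrm{OPT}-\mu$. Hence

$$2M_2\le2c(F)+4\Lambda+3\,\mathrm{OPT}-2\mu-2Y+W.$$

Add the inequality of Lemma 8. The terms in $\mu$ and $Y$ cancel, and (3) yields

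$$3M_1+2M_2\le4\bigl(c(F)+\Lambda\bigr)+4\,\mathrm{OPT}-W\le8\,\mathrm{OPT}.$$

Therefore $\min\{M_1,M_2\}\le\frac85\,\mathrm{OPT}$. ∎
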